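\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\git}{/\!/}
\newcommand{\cn}{\mathcal N}
\newcommand{\cl}{\mathcal L}
\newenvironment{stmt}[1]{\par\medskip\noindent\textbf{#1.}\itshape}{\par\medskip}

\begin{document}

\title[Steinberg fibers in complete symmetric varieties]
{Closures of Steinberg fibers in complete symmetric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For any two symmetric subgroups $H$ and $K$ of an adjoint semisimple group $G$, we describe the closure of a fiber of the quotient of $G/K$ by $H$ within the wonderful compactification of $G/K$. The case of twisted conjugation is a theorem of He and Thomsen. In characteristic zero we also give two sharp extensions to spherical subgroups.
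\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a connected semisimple group of adjoint type over an algebraically closed field $k$, with Weyl group $W$ and with simple roots indexed by $I$. Let $\theta$ and $\tau$ be involutions of $G$, which need not commute. Characteristic $2$ is allowed only if neither of them stabilizes a simple factor of $G$. We call the pair $(\theta,\tau)$ \emph{irreducible} if the group it generates permutes the simple factors transitively. Every pair is a product of irreducible ones.

Let $X$ be the wonderful compactification (\cite{DP}, \cite{DS}) of the symmetric variety $Y=G/G^\theta$. The group $H=G^\tau$ acts on $Y$, and we call the fibers of the quotient map $\pi:Y\to Y\git H$ the \emph{Steinberg fibers} of $Y$. The \emph{boundary} of a fiber $F$ is $\bar F-F$, where $\bar F$ is its closure in $X$. If $G=G_1\times G_1$ and both involutions exchange the factors, then $Y=G_1$, the action is twisted conjugation, and the fibers are Steinberg fibers in the usual sense.

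The product $\theta\tau$ lies in a component $G_\sigma=G\sigma$ of $\operatorname{Aut}(G)$, where $\sigma$ is a diagram automorphism. The wonderful compactification $\bar G_\sigma$ of this component is the disjoint union of Lusztig's $G$-stable pieces $Z^w_{J,\sigma}$, where $J\subset I$ and $w$ is a minimal length representative for $W/W_{\sigma(J)}$. The map $gG^\theta\mapsto g\theta g^{-1}\tau$ extends to a morphism $\varphi:X\to\bar G_\sigma$.

For conjugation on a simple group, the boundary of a Steinberg fiber was found by He \cite{H1}, after work of Lusztig and Springer. He and Thomsen \cite{HT} gave a uniform proof that includes twisted conjugation, and Thomsen \cite{T} considered other embeddings of the group. The quotient $Y\git H$ was studied by Richardson \cite{R} for $\theta=\tau$, and double cosets for two involutions by Matsuki \cite{Ma} and by Helminck and Schwarz \cite{HeS}. For $\theta=\tau$, De Concini, Kannan and Maffei \cite{DKM} determined the semistable locus of $X$ and its quotient; see also \cite{HS} and \cite{GG}. To our knowledge, the closures of the fibers have been described only in the group case. We prove the following.

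\begin{stmt}{Theorem A}
Let $(\theta,\tau)$ be irreducible and let $F$ be a Steinberg fiber of $Y$. Then
$$\bar F-F=\bigsqcup_{J\subset I}\ \bigsqcup_{\substack{w\in W^{\sigma(J)}\\ \supp_\sigma(w)=I}}\varphi^{-1}(Z^w_{J,\sigma}),$$
where $\supp_\sigma(w)$ is the union of the $\sigma$-orbits that meet the support of $w$. Moreover, $\bar F$ meets every $G$-orbit of $X$, in pure codimension $\dim Y\git H$.
\end{stmt}

This contains the main theorem of \cite{HT}, in every characteristic. It shows that all fibers have the same boundary, and the same follows for every equivariant embedding of $Y$. One may ask whether $H$ or $G^\theta$ can be replaced here by a reductive spherical subgroup. Fibers with the same boundary must have the same dimension. When we replace $H$, this is the only obstruction.

\begin{stmt}{Theorem B}
Let $\operatorname{char}k=0$, and assume that $\theta$ permutes the simple factors of $G$ transitively. Let $H$ be any reductive spherical subgroup of $G$. Then the fibers of $Y\to Y\git H$ all have the same boundary in $X$ if and only if they all have the same dimension. For simple $G$ this fails only when $(G,G^\theta,H)$ is locally isomorphic to
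$$(\SL_{2n+1},\SO_{2n+1},\Gm\cdot\Sp_{2n}),\quad n\ge2,$$
or to $(\Spin_{10},\Spin_5\cdot\Spin_5,\Gm\cdot\Spin_7)$.
\end{stmt}

When we replace both subgroups by the same one, the property characterizes symmetric varieties, with two exceptions of rank one.

\begin{stmt}{Theorem C}
Let $\operatorname{char}k=0$. Let $X$ be any wonderful $G$-variety with affine open orbit $Y=G/K$, where $G\ne1$ and $K$ contains no simple factor of $G$. Then the fibers of $Y\to Y\git K$ all have the same boundary in $X$ if and only if $(G,K^\circ)$ is an irreducible symmetric pair or is of type $(G_2,A_2)$ or $(B_3,G_2)$.
\end{stmt}

From \cite{HT} we take the idea of homogenizing trace functions, and the description of the nilpotent elements of $\bar G_\sigma$. The proof there also uses Lusztig's dimension formula for the pieces and the irreducibility of the fibers. The formula does not give the dimension of $\varphi^{-1}(Z^w_{J,\sigma})$, and our fibers may be reducible. Instead we bound dimensions by degenerating sections to highest weight vectors (Section 5), and we reach the individual fibers by an openness argument (Section 6). The proof of Theorem A uses no classification. Theorems B and C use the classification of reductive spherical subgroups.

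\section{Wonderful varieties and $G$-stable pieces}

\subsection*{2.1}
Let $G$ be a connected semisimple group. Fix opposite Borel subgroups $B$ and $B^-$, with unipotent radicals $U$ and $U^-$, and put $T=B\cap B^-$. For $i\in I$ we write $\alpha_i$ and $\omega_i$ for the simple root and the fundamental weight, and $P_i\supset B$ for the minimal parabolic subgroup. The \emph{support} of a dominant weight $\lambda=\sum a_i\omega_i$ is $I(\lambda)=\{i\mid a_i\neq0\}$. The simple module of highest weight $\lambda$ is $V(\lambda)$, and $V(\lambda)^*=V(\lambda^*)$. For $w\in W$, $\supp(w)\subset I$ indexes the simple reflections in a reduced expression of $w$. For $J\subset I$, $W^J$ is the set of minimal length representatives for $W/W_J$.

We call a cone \emph{excellent} if it is generated by dominant weights with pairwise disjoint supports. (For weight monoids this is the condition ``almost excellent'' of \cite{A2}.) Equivalently, the cone is defined inside the dominant chamber by equations of the forms $a_i=0$ and $a_i=ca_j$, with $c\in\mathbb Q_{>0}$. Hence an intersection of excellent cones is excellent.

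\subsection*{2.2}
A \emph{wonderful variety} is a smooth projective $G$-variety $X$ with a dense orbit $Y$ such that $X-Y$ is a union of smooth prime divisors $D_1,\dots,D_r$ with normal crossings, whose partial intersections are exactly the $G$-orbit closures. Let $Z=D_1\cap\dots\cap D_r$ be the closed orbit and let $z_0\in Z$ be the point fixed by $B^-$.

We use the following local structure. The point $z_0$ has an open neighborhood
$$X_0\simeq U_P\times\mathbb A^r,\qquad z_0=(1,0),$$
where $U_P$ is the unipotent radical of a parabolic subgroup $P\supset B$. The group $U_P$ acts by translation on the first factor. The torus $T$ acts by conjugation on $U_P$, and on $\mathbb A^r$ by linearly independent characters $\gamma_1,\dots,\gamma_r$, the \emph{spherical roots}. These are nonnegative rational combinations of simple roots. The $j$-th coordinate $x_j$ is an equation of $D_j\cap X_0$, and $GX_0=X$. All this holds for every wonderful variety in characteristic zero \cite[\S30]{Ti}, and for the compactifications of symmetric varieties and of groups in the characteristics that we allow (\cite[\S3]{DS}, \cite{St}). We consider no other wonderful varieties.

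\subsection*{2.3}
Put $\Lambda=\bigoplus\mathbb Z\gamma_j$ and $\Lambda_{\ge0}=\bigoplus\mathbb N\gamma_j$, where $0\in\mathbb N$. For $\lambda=\sum n_j\gamma_j\in\Lambda$ let $\cl_\lambda=\mathcal O_X(\sum n_jD_j)$. We say that $\lambda$ \emph{involves} $\gamma_j$ if $n_j\ne0$. On $X_0$ the bundle $\cl_\lambda$ is generated by $x^{-\lambda}=\prod x_j^{-n_j}$, which has weight $\lambda$.

We write $ft^\lambda$ for a function $f\in k[Y]$ regarded as a rational section of $\cl_\lambda$. Thus $t_j=t^{\gamma_j}$ is the canonical section of $\mathcal O_X(D_j)$. Let $\tilde X\to X$ be the principal $\Gm^r$-bundle defined by the sheaf of algebras $\bigoplus_{\lambda\in\Lambda}\cl_\lambda$. Over $Y$ it is $Y\times\Gm^r$, and
$$k[\tilde X]=\bigoplus_{\lambda\in\Lambda}H^0(X,\cl_\lambda)\subset k[Y][t_1^{\pm1},\dots,t_r^{\pm1}].$$
This is a form of Vinberg's degeneration; compare \cite{B3}.

\subsection*{2.4}
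Let $G$ be adjoint and let $\bar G$ be its wonderful compactification. The closure of $T$ contains the affine space $\mathbb A^I$ with coordinates $\alpha_i$. The action map $U\times U^-\times\mathbb A^I\to\bar G$ is an open immersion, and the translates of its image cover $\bar G$. Let $h_J\in\mathbb A^I$ be the point with coordinates $1$ on $J$ and $0$ outside $J$.

For a diagram automorphism $\sigma$, let $\bar G_\sigma=\bar G\sigma$ be the completion of the coset $G_\sigma=G\sigma$, with $G\times G$ acting by left and right multiplication. For $J\subset I$ and $w\in W^{\sigma(J)}$ put $Z^w_{J,\sigma}=\diag(G)\cdot(Bw\,h_{\sigma(J)}\sigma)$. By \cite[12.3]{L} and \cite[1.12]{H2},
$$\bar G_\sigma=\bigsqcup_{J\subset I}\ \bigsqcup_{w\in W^{\sigma(J)}}Z^w_{J,\sigma}.$$
Note that $G_\sigma=Z^1_{I,\sigma}$.

\section{Pairs of involutions}

\subsection*{3.1}
In Sections 3 and 4 we let $G,\theta,\tau,\sigma,Y,X$ be as in the introduction, with $G\neq1$, and we put $H=G^\tau$. The variety $Y$ is affine and $H$ is reductive. The map $\varphi:Y\to G_\sigma$, $gG^\theta\mapsto g\theta g^{-1}\tau$, satisfies
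\begin{equation}\tag{1}
\varphi(gy)=g\,\varphi(y)\,\tau(g)^{-1}\qquad(g\in G).
\end{equation}
Replacing $\theta$ by a $G$-conjugate only moves the base point $y_0$ of $Y$. Replacing $\tau$ by $g\tau g^{-1}$ translates both the fibers of $\pi$ and the preimages of the pieces by $g$. So we may assume that $(B,T)$ is in the standard split position for both involutions.

We recall what this gives for $\theta$ (see \cite[\S1]{DP}, \cite[\S1]{DS}); the same holds for $\tau$. The torus $T$ is $\theta$-stable and $G^\theta B^-$ is dense in $G$. Let $I_\theta=\{i\mid\theta\alpha_i=\alpha_i\}$. There is an involution $\bar\theta$ of $I-I_\theta$ such that a dominant weight $\lambda=\sum a_i\omega_i$ satisfies $\theta\lambda=-\lambda$ if and only if
\begin{equation}\tag{2}
a_i=0\quad(i\in I_\theta),\qquad a_i=a_{\bar\theta(i)}\quad(i\notin I_\theta).
\end{equation}
The roots $\alpha_{\bar\theta(i)}$ and $\theta\alpha_i$ belong to the same simple factor. The spherical roots of $X$ are the characters $\alpha_i-\theta\alpha_i=\alpha_{\bar\theta(i)}-\theta\alpha_{\bar\theta(i)}$, $i\notin I_\theta$. For $a\in T$, the point $ay_0$ of $X_0$ is $(1,(\gamma_j(a))_j)$.

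\subsection*{3.2}
For $u\in U_P$ and $a\in T$ we have
\begin{equation}\tag{3}
\varphi(uay_0)=u\cdot a\theta(a)^{-1}\cdot\theta\tau\cdot\tau(u)^{-1}.
\end{equation}
Each coordinate $\alpha_i(a\theta(a)^{-1})$ is either $1$ or one of the $\gamma_j(a)$. Hence $ay_0\mapsto a\theta(a)^{-1}$ extends to a morphism $\mathbb A^r\to\mathbb A^I$, which sends $0$ to $h_{I_\theta}$. So $\varphi$ extends to $X_0$, and by (1) to a morphism $\varphi:X\to\bar G_\sigma$.

\subsection*{3.3}
Let $C$ be the cone generated by the dominant weights $\lambda$ with $\theta\lambda=\tau\lambda=-\lambda$. By (2) it is excellent. Every $\lambda\in C$ is fixed by $\sigma$. Indeed, $\theta\tau$ fixes $\lambda$ and acts on weights as $v\sigma$ for some $v\in W$, so the dominant weights $\lambda$ and $\sigma\lambda$ are $W$-conjugate.

\begin{stmt}{Lemma 3.4}
The orbit $Hz_0$ is dense in $Z$. If $\mu\in\Lambda$ and $H^0(Z,\cl_\mu)^H\ne0$, then $\mu\in C$.
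\end{stmt}

Proof. The first statement holds because $HB^-$ is dense in $G$. A $B$-eigenvector in $H^0(Z,\cl_\mu)$ cannot vanish at $z_0$, so its weight is $\mu$, and $\mu$ is dominant. A nonzero $H$-invariant section cannot vanish at $z_0$ either. Thus $\mu$ is trivial on $T^\tau$, which gives $\tau\mu=-\mu$. Finally $\theta=-1$ on $\Lambda$. \qed

\section{The nilpotent cone of $X$}

\subsection*{4.1}
Let $\lambda$ be a $\sigma$-invariant dominant character of $T$, and put $E_\lambda=V(\lambda)^*$. This is a module for $G\rtimes\langle\sigma\rangle$, with $\sigma$ acting trivially on the lowest weight line. An element $a\in T$ acts as $\lambda(a)^{-1}p(a)$, where $p(a)$ is multiplication by $\beta(a)$ on the weight space of $-\lambda+\beta$. The map $p$ extends to a nowhere vanishing morphism $\mathbb A^I\to\End(E_\lambda)$. The operator $p(h_J)$ is the projection onto the weight spaces of those $-\lambda+\beta$ for which $\beta$ is a sum of simple roots indexed by $J$. By 2.4 we obtain a $G\times G$-equivariant morphism
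$$\rho_\lambda:\bar G_\sigma\to\mathbb P(\End(E_\lambda)).$$

Since $\lambda(a\theta(a)^{-1})=(\lambda-\theta\lambda)(a)$, formulas (3) and (1) show that
$$M_\lambda=\bigl(y\mapsto\varphi(y)|_{E_\lambda}\bigr)\,t^{\lambda-\theta\lambda}$$
is a nowhere vanishing regular section of $\End(E_\lambda)\otimes\cl_{\lambda-\theta\lambda}$ on $X$. It represents $\rho_\lambda\circ\varphi$.

The next statement and its proof are those of \cite[Prop.~4.4]{HT}. We include the proof because our group need not be simple.

\begin{stmt}{Proposition 4.2}
Let $z\in Z^w_{J,\sigma}$. Then $\rho_\lambda(z)$ is nilpotent if and only if $I(\lambda)\cap\supp(w)\ne\varnothing$.
\end{stmt}

Proof. The condition is equivalent to $w\lambda\ne\lambda$. Up to conjugation, $\rho_\lambda(z)$ is represented by $b\dot w\,p(h_{\sigma(J)})\sigma$ with $b\in B$. Filter $E_\lambda$ by the sums of the weight spaces of $-\lambda+\beta$ with $\operatorname{ht}\beta\ge m$. This filtration is $B$-stable. The operator $\dot w\,p(h_{\sigma(J)})\sigma$ kills the weight space of $-\lambda+\beta$ unless $\beta$ is supported on $J$. In that case it maps it to the weight space of
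$$-\lambda+(\lambda-w\lambda)+w\sigma\beta,$$
and $\operatorname{ht}(w\sigma\beta)\ge\operatorname{ht}\beta$ because $w\in W^{\sigma(J)}$. So if $w\lambda\ne\lambda$, our representative strictly raises the filtration and is nilpotent. If $w\lambda=\lambda$, it preserves the filtration and acts by a nonzero scalar on the quotient of degree zero. \qed

\subsection*{4.3}
The \emph{nilpotent cone} $\cn$ is the set of $x\in X$ such that $M_\lambda(x)$ is nilpotent for every nonzero $\sigma$-invariant dominant character $\lambda$. By Proposition 4.2 it is the right hand side of the formula in Theorem A. In particular $\cn\subset X-Y$.

\begin{stmt}{Lemma 4.4}
Let $(\theta,\tau)$ be irreducible. If $\lambda$ is a nonzero $\sigma$-invariant dominant character, then $\lambda-\theta\lambda$ lies in $\Lambda_{\ge0}$ and involves every spherical root. The boundary of every fiber $F$ of $\pi$ is contained in $\cn$.
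\end{stmt}

Proof. Write $\lambda=\sum c_i\alpha_i$. Then $c_i\ge0$, and $c_i>0$ whenever $\lambda$ is nonzero on the simple factor of $\alpha_i$. The set of factors on which $\lambda$ is nonzero is stable under $\theta\tau$. By irreducibility, this set and its image under $\theta$ contain all factors. Hence $c_i+c_{\bar\theta(i)}>0$ for $i\notin I_\theta$, which proves the first claim.

By (1), the $m$-th coefficient of the characteristic polynomial of $\varphi(y)$ on $E_\lambda$ is $H$-invariant, hence constant on $F$. On $\bar F$, the corresponding coefficient for $M_\lambda$ is therefore a constant multiple of $t^{m(\lambda-\theta\lambda)}$. For $m\ge1$ this section vanishes on $X-Y$. \qed

\begin{stmt}{Lemma 4.5}
Let $\lambda\in C$ be a character of $T$. Then the $H$-invariant section $\Tr M_\lambda$ of $\cl_{2\lambda}$ does not vanish at $z_0$.
\end{stmt}

Proof. Up to a nonzero scalar, $M_\lambda(z_0)=p(h_{I_\theta})\,\theta\tau$. As $I(\lambda)\cap I_\theta=\varnothing$, the operator $p(h_{I_\theta})$ is the projection onto the lowest weight line. The invertible operator $\theta\tau$ preserves this line, because it normalizes $T$ and fixes $\lambda$. \qed

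\section{Common zeros of sections}

In Sections 5 and 6, $X$ is any wonderful variety as in 2.2. For highest weight functions on an affine variety, estimates of the following kind go back to Panyushev; see \cite{A2} and the references there. Raising $B$-stable subvarieties by minimal parabolic subgroups is a standard tool, used for instance in \cite{B2}.

\begin{stmt}{Proposition 5.1}
Let $\lambda_1,\dots,\lambda_l\in\Lambda$ be nonzero dominant weights with pairwise disjoint supports. Let $s_i\in H^0(X,\cl_{\lambda_i})$ be sections, none of which vanishes identically on $Z$. Then their common zero set meets every $G$-orbit of $X$, in pure codimension $l$.
\end{stmt}

Proof. Translating all the $s_i$ by one general element of $G$, we may assume that $s_i(z_0)\ne0$ for all $i$. Let $\nu$ be a regular dominant cocharacter of $T$. The algebra $k[X_0]$ is generated by $T$-eigenvectors which vanish at $z_0$ and whose weights are negative on $\nu$. Moreover $H^0(X,\cl_{\lambda_i})\subset x^{-\lambda_i}k[X_0]$. Hence the component $b_i$ of $s_i$ of weight $\lambda_i$ does not vanish at $z_0$, and all other weights of $H^0(X,\cl_{\lambda_i})$ are smaller than $\lambda_i$ on $\nu$. So $b_i$ is a $B$-eigenvector, and
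$$[b_i]=\lim_{c\to\infty}\nu(c)[s_i]\quad\text{in }\mathbb P(H^0(X,\cl_{\lambda_i})).$$
If $j\notin I(\lambda_i)$, then $b_i$ is an eigenvector of $P_j$, and its zero set is $P_j$-stable.

Let $O$ be a $G$-orbit and let $V_0$ be an irreducible component of the common zero set of the $b_i$ in $\bar O$. It is $B$-stable. If a closed irreducible $B$-stable subset $V$ is not $G$-stable, then for some $j$ the set $P_jV$ is closed, irreducible and of dimension $\dim V+1$. We thus obtain a chain
$$V_0\subset V_1\subset\dots\subset V_m\subset\bar O,\qquad V_q=P_{j_q}V_{q-1},\qquad\dim V_q=\dim V_0+q,$$
with $V_m$ stable under $G$. As $V_m$ contains $Z$, no $b_i$ vanishes on $V_m$. So each $I(\lambda_i)$ contains one of $j_1,\dots,j_m$. These sets are disjoint, whence $m\ge l$ and $\dim V_0\le\dim O-l$.

Since $\bar O$ is complete, the dimension of the common zero set in $\bar O$ is an upper semicontinuous function on $\prod_i\mathbb P(H^0(X,\cl_{\lambda_i}))$. It is also $G$-invariant. Therefore the common zero set of the $s_i$ in $\bar O$ has dimension at most $\dim O-l$. By Krull's theorem each of its components has exactly this dimension. The same bound for the smaller orbits shows that each component meets $O$.

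It remains to find a common zero in $Z$. Let $w_0\in W$ be the longest element. The torus acts on the fiber of $\cl_{\lambda_i}$ at $w_0z_0$ by $w_0\lambda_i\ne\lambda_i$, so all the $b_i$ vanish there. Their common zero set in $Z$ is thus nonempty and of codimension $l$. Hence the top Chern class of $\bigoplus\cl_{\lambda_i}|_Z$ is represented by a nonzero effective cycle, and is nonzero. Consequently the $s_i$ have a common zero in $Z$. \qed

\section{Fibers and their equations}

\subsection*{6.1}
Assume that $Y$ is affine. Let $H$ be a reductive subgroup of $G$ with a dense orbit in $Z$. Then $A=k[Y]^H$ is a finitely generated normal domain and $\pi:Y\to\Spec A$ is surjective.

For $0\neq f\in k[Y]$, let $-d(f)$ be the order of vanishing of $f$ along $Z$. Near a point of $Z$, write $f$ as a regular function divided by a monomial in local equations of the $D_j$, and replace the numerator by its initial form along $Z$. The result is a homogeneous Laurent polynomial in these equations, with coefficients in $\mathcal O_Z$. Its terms glue to sections of the bundles $\cl_\lambda|_Z$ with $\lambda=\sum n_j\gamma_j$ and $\sum n_j=d(f)$. We call their sum the \emph{leading form} of $f$. For the filtration by $d$, leading forms give a $G$-equivariant embedding of algebras
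$$\gr k[Y]\hookrightarrow\bigoplus_{\lambda\in\Lambda}H^0(Z,\cl_\lambda).$$

We say that $f$ has \emph{exact degree} $\lambda\in\Lambda_{\ge0}$ if $ft^\lambda$ is regular on $X$ and does not vanish identically on $Z$. Its restriction to $Z$ is then the leading form of $f$. Exact degrees add under multiplication.

\begin{stmt}{Lemma 6.2}
Let $f_1,\dots,f_m\in A$ have exact degrees $\lambda_1,\dots,\lambda_m$, and let $C$ be the cone that these generate. Assume that only weights $\lambda\in C$ occur in leading forms of elements of $A$. Then $A$ is a finite module over $k[f_1,\dots,f_m]$.
\end{stmt}

Proof. The algebra $\gr A$ is contained in the domain $\mathcal S=\bigoplus_{\lambda\in C\cap\Lambda}\mathcal S_\lambda$, where $\mathcal S_\lambda=H^0(Z,\cl_\lambda)^H$ has dimension at most one. The set $C\cap\Lambda$ is a finite union of sets $\mu+\sum\mathbb N\lambda_i$. For each $\mu$, the set of $n\in\mathbb N^m$ with $\mathcal S_{\mu+\sum n_i\lambda_i}\ne0$ has finitely many minimal elements. Hence $\mathcal S$ is finite over the algebra generated by the leading forms of the $f_i$, and so is its submodule $\gr A$. As $d\ge0$ on $A$, the lemma follows by induction on $d$. \qed

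\begin{stmt}{Proposition 6.3}
Let $f_1,\dots,f_l\in A$ have exact degrees $\lambda_1,\dots,\lambda_l$, which are nonzero dominant weights with pairwise disjoint supports. Assume that $A$ is finite over $k[f_1,\dots,f_l]$, and put $s_i=f_it^{\lambda_i}$. Then $\dim A=l$, and every fiber $F=\pi^{-1}(a)$ has the following properties.

{\rm(i)} $\bar F$ is the common zero set of the sections $(f-f(a))t^\lambda$, where $f\in A$, $\lambda\in\Lambda_{\ge0}$ and $ft^\lambda$ is regular on $X$.

{\rm(ii)} $\bar F$ meets every $G$-orbit of $X$, in pure codimension $l$.

{\rm(iii)} If every $\lambda_i$ involves every spherical root, then
$$\bar F-F=\{x\in X-Y\mid s_1(x)=\dots=s_l(x)=0\}.$$
Otherwise there are two fibers with different boundaries.
\end{stmt}

Proof. For $c\in k^l$, let $V_c\subset X$ be the common zero set of the sections $s_i-c_it^{\lambda_i}$. These agree with the $s_i$ on $Z$. By Proposition 5.1, $V_c$ meets every orbit, in pure codimension $l$. In particular $(f_1,\dots,f_l):Y\to\mathbb A^l$ is surjective, and $\dim A=l$. Now take $c_i=f_i(a)$. Then $F$ is open and closed in $V_c\cap Y$, so it has pure codimension $l$.

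Let $R$ be the integral closure of the polynomial ring
$$R_0=k[t_1,\dots,t_r,s_1,\dots,s_l]$$
in $A[t_1^{\pm1},\dots,t_r^{\pm1}]$. It is a normal $\Lambda$-graded domain, finite over $R_0$, and it becomes $A[t_1^{\pm1},\dots,t_r^{\pm1}]$ when the $t_j$ are inverted. A nonzero homogeneous element $e=ft^\lambda$ of $R$ satisfies an equation
\begin{equation}\tag{4}
e^m+p_1e^{m-1}+\dots+p_m=0,\qquad p_q\in R_0\text{ homogeneous of degree }q\lambda.
\end{equation}
Hence $\lambda\in\Lambda_{\ge0}$. So $ft^\lambda\mapsto f(a)t^\lambda$ defines a morphism $\iota:\mathbb A^r\to Q=\Spec R$. As $\tilde X$ is normal, $R\subset k[\tilde X]$, which gives a dominant morphism $\psi:\tilde X\to Q$. By construction
\begin{equation}\tag{5}
\psi^{-1}(\iota(\Gm^r))=F\times\Gm^r.
\end{equation}

Let $V\subset X$ be the common zero set of the sections $(f-f(a))t^\lambda$ with $ft^\lambda\in R$. The set in (i) lies between $\bar F$ and $V$, so (i) will follow from $V\subset\bar F$. Let $x\in V$, let $O$ be its $G$-orbit, and let $\Delta=\{j\mid x\in D_j\}$. Choose $\tilde x\in\tilde X$ above $x$, and put $b=(t_j(\tilde x))_j\in\mathbb A^r$. Then $\psi(\tilde x)=\iota(b)$.

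On the fiber $\psi^{-1}(\iota(b))$ we have $t_j=b_j$ and $s_i=c_it^{\lambda_i}$. So this fiber maps into $V_c\cap O$, which has dimension $\dim X-|\Delta|-l$. Above a point of $O$, the equations $t_j=b_j$ for $j\notin\Delta$ define a subset of dimension $|\Delta|$. Therefore
$$\dim\psi^{-1}(\iota(b))\le\dim X-l=\dim\tilde X-\dim Q.$$
We now use Chevalley's openness criterion \cite[AG 18.4]{Bo}: a dominant morphism of irreducible varieties with normal target maps every neighborhood of a point onto a neighborhood of its image, provided that the fiber through the point has the generic dimension. As $\iota(b)$ lies in the closure of $\iota(\Gm^r)$, it follows from (5) that every neighborhood of $\tilde x$ meets $F\times\Gm^r$. Thus $x\in\bar F$. This proves $V=\bar F$, and (i).

Next let $x\in X$ be arbitrary and define $\Delta$ as before. For $\lambda=\sum n_j\gamma_j$ put $d_x(\lambda)=\sum_{j\in\Delta}n_j$. We claim:
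\begin{equation}\tag{6}
\text{if $s_i(x)=0$ and $d_x(\lambda_i)>0$ for all $i$, then $x\in\bar F$.}
\end{equation}
Let $e=ft^\lambda\in R$ and consider (4). If $d_x(\lambda)>0$, every monomial of $p_q$ contains some $s_i$ or some $t_j$ with $j\in\Delta$. So $e$ vanishes at $x$, and $t^\lambda$ does too. If $d_x(\lambda)=0$, no $s_i$ occurs in $p_q$. So $f$ is algebraic over $k$, hence constant. In both cases $(f-f(a))t^\lambda$ vanishes at $x$. Thus $x\in V$, proving (6).

By (6) and Proposition 5.1, $\bar F$ meets $Z$, and hence every orbit closure $\bar O$. Since $\bar O$ is locally defined by $\operatorname{codim}O$ equations, every component of $\bar F\cap\bar O$ has dimension at least $\dim O-l$. As $\bar F\subset V_c$, it has exactly this dimension and meets $O$. This is (ii).

If every $\lambda_i$ involves every spherical root, then $s_i=c_it^{\lambda_i}$ vanishes on $\bar F-F$, and (6) gives the opposite inclusion. If $\lambda_i$ does not involve $\gamma_j$, then $f_i$ is regular along the open orbit $O$ of $D_j$. It takes the value $f_i(a)$ on the nonempty set $\bar F\cap O$. So the boundary determines $f_i(a)$, and $f_i$ is not constant. \qed

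\section{Spherical subgroups}

\subsection*{7.1}
In this section $\operatorname{char}k=0$. For a reductive spherical subgroup $M$ of $G$, the spaces $V(\lambda)^M$ have dimension at most one. Let $\Gamma(M)$ be the finitely generated monoid of those $\lambda$ with $V(\lambda)^M\ne0$, and let $C(M)$ be the cone it generates. This cone is stable under $\lambda\mapsto\lambda^*$, and it depends only on the Lie algebras of $G$ and $M$.

Let $X$ be wonderful with affine open orbit $Y=G/K$. Then $K$ is reductive and spherical, $N_G(K)/K$ is finite, and $N_G(K^\circ)=N_G(K)$ (\cite[\S5]{BP}, \cite[\S30]{Ti}). We have $k[Y]=\bigoplus_{\lambda\in\Gamma(K)}V(\lambda)$. By 2.2, each $\lambda\in\Gamma(K)$ lies in $\Lambda$, and $x^{-\lambda}$ is a highest weight vector of $V(\lambda)$. Hence $V(\lambda)t^\lambda$ consists of regular sections of $\cl_\lambda$, restricts injectively to $Z$, and has no base points.

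Moreover $\lambda\in\Lambda_{\ge0}$. Otherwise all functions in $V(\lambda)$ would vanish along some $D_j$, and the $G$-orbit of a nonzero $K$-fixed vector of $V(\lambda)^*$ would have $0$ in its closure. But such orbits are closed when $K$ is reductive and $N_G(K)/K$ is finite, by Luna's criterion \cite{Lu}. So every nonzero element of $V(\lambda)\subset k[Y]$ has exact degree $\lambda$.

Now let $H$ be a reductive spherical subgroup of $G$. Put
$$\Gamma=\Gamma(H)\cap\Gamma(K),\qquad C=C(H)\cap C(K).$$
Then $A=\bigoplus_{\lambda\in\Gamma}kf_\lambda$, where $f_\lambda$ spans $V(\lambda)^H$, and $\dim A=\dim C$. Only weights in $\Gamma$ occur in leading forms of elements of $A$. Thus Lemma 6.2 applies to any invariants whose exact degrees generate $C$. In particular, \emph{Proposition 6.3 applies whenever $C$ is excellent}. In part (i) it then suffices to take the sections $(f_\lambda-f_\lambda(a))t^\lambda$, $\lambda\in\Gamma$.

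\subsection*{7.2}
Let $G$ be simple. We name subgroups up to isogeny, write $M'$ for the derived group of $M$, and number the simple roots as in Bourbaki. The connected reductive spherical subgroups $M$ of $G$ and their monoids were listed by Kr\"amer \cite{K}. We need the following consequences of the list.

(a) The center of $M$ has dimension at most one. The cone $C(M)$ is excellent, except for $\Gm\cdot\Sp_{2n}\subset\SL_{2n+1}$ with $n\ge2$ and for $\Gm\cdot\Spin_7\subset\Spin_{10}$. We call these two \emph{exceptional}. In the first case $M'$ is spherical and $C(M')$ is the whole dominant chamber.

(b) The subgroups $M\ne M'$ with $M'$ spherical occur only in types $A_n$, $D_{2n+1}$ and $E_6$. In these types, those with $M'$ not spherical are $\mathrm S(\GL_n\times\GL_n)\subset\SL_{2n}$, $\Gm\cdot\Spin_{4n}\subset\Spin_{4n+2}$ and $\Gm\cdot\Spin_7\subset\Spin_{10}$.

(c) If $M$ is maximal among the proper connected reductive subgroups, then $(G,M)$ is symmetric or of type $(G_2,A_2)$ or $(B_3,G_2)$.

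For simply connected $G$ and $M\neq M'$, the pairs $(\lambda,\chi)$ such that $V(\lambda)$ contains an $M$-eigenvector of weight $\chi$ form a free monoid \cite[Thm.~1]{A1}, of rank $\dim C(M)+1$. For the three groups in (b), with the characters suitably scaled, its indecomposable elements are respectively
\begin{gather*}
(\omega_i+\omega_{2n-i},0)\ \ (i<n),\quad(\omega_n,\pm1);\qquad\qquad(\omega_1,\pm1),\quad(\omega_2,0)\ \ (n\ge2);\\
(\omega_1,\pm2),\quad(\omega_2,0),\quad(\omega_4,1),\quad(\omega_5,-1).\tag{7}
\end{gather*}
So in the first two cases $V(\lambda)^{M'}\ne0$ implies $\lambda=\lambda^*$.

We also need the classification of Brion \cite{B1} and Mikityuk \cite{Mi}; see \cite[1.1, 1.4 and Table 1]{A1}. It gives three possibilities for a connected reductive spherical subgroup $S$ of $G\times G$. Either $S$ is a twisted diagonal, or $S=\Sp_{2n-2}\times\Sp_2\times\Sp_{2n-2}$ in $\Sp_{2n}\times\Sp_{2n}$ with $n\ge2$, or
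\begin{equation}\tag{8}
M_1'\times M_2'\subset S\subset M_1\times M_2,
\end{equation}
where the spherical subgroups $M_1,M_2$ are the projections of $S$.

\begin{stmt}{Proposition 7.3}
Let $G$ be simple and adjoint, and let $S$ be a reductive spherical subgroup of $G\times G$. Let $C_S$ be the cone generated by the $\lambda$ with $(V(\lambda)^*\otimes V(\lambda))^S\ne0$. If all fibers of $G\to G\git S$ have the same dimension, then $C_S$ is excellent.
\end{stmt}

Proof. We apply 7.1 to the $G\times G$-variety $\bar G$, and write $\lambda$ for the weight $(\lambda^*,\lambda)$. Passing to $S^\circ$ changes the quotient by a finite morphism, so we may assume that $S$ is connected. For a twisted diagonal, $C_S$ is generated by the orbit sums of fundamental weights under a diagram automorphism. In the symplectic case it is generated by $\omega_1$ and $\omega_2$ \cite[Table 1, no.~5]{A1}. So assume (8). If $S=M_1\times M_2$ and neither factor is exceptional, then $C_S=C(M_1)\cap C(M_2)$ is excellent. If $S\ne M_1\times M_2$, then $M_i\ne M_i'$ for both $i$, and $M_1'\times M_2'$ has codimension one in $S$. Since $S$ is spherical, at least one $M_i'$ is then spherical. Up to exchanging the factors, three cases remain.

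\smallskip
\emph{Case 1. Either $S\ne M_1\times M_2$ and both $M_i'$ are spherical, or $S=M_1\times M_2$ with $M_1=\Gm\cdot\Sp_{2n}$.} Put $S_0=M_1'\times M_2$ if $S$ is a product and $M_2$ is not exceptional, and $S_0=M_1'\times M_2'$ otherwise. Then $S_0$ is spherical and $C_{S_0}$ is excellent. The torus $S/S_0$ acts on each line of $S_0$-invariants by a character, which is additive in $\lambda$ and changes sign under $\lambda\mapsto\lambda^*$. Hence
$$C_S=C_{S_0}\cap\ker\varepsilon$$
for a linear form $\varepsilon$ with $\varepsilon(\lambda^*)=-\varepsilon(\lambda)$. (One form also suffices when $\dim S/S_0=2$, because then $C(M_1)=C(M_2)$.)

Choose $S_0$-invariants $g_i\in V(\mu_i)^*\otimes V(\mu_i)$, $1\le i\le m$, where the $\mu_i$ have disjoint supports, generate $C_{S_0}$, and are permuted by $*$. Let $q$ be the number of $i$ with $\varepsilon(\mu_i)<0$. If $q\le1$, then $C_S$ is excellent: at most one pair $\mu_i,\mu_i^*$ is replaced by its sum.

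Let $q\ge2$, so that $\dim C_S=m-1$. The cone $C_S$ is generated by the exact degrees of finitely many nonconstant $S$-invariant monomials in the $g_i$. Each such monomial contains a $g_i$ with $\varepsilon(\mu_i)\ge0$. By Lemma 6.2, the common zero set in $G$ of these $m-q$ functions has finite image in $G\git S$. By Proposition 5.1 it is nonempty and of codimension $m-q<\dim G\git S$. So the fibers do not all have the same dimension.

\smallskip
\emph{Case 2. $S\ne M_1\times M_2$, and $M_2'$ is spherical while $M_1'$ is not.} Then $M_1$ is one of the three groups in 7.2(b). For the first two, every $\lambda\in C_S$ is self-dual, so $M_2$ acts trivially on $V(\lambda)^{M_2'}$. Hence $C_S=C(M_1)\cap C(M_2)$, and neither $M_i$ is exceptional. For the third we have $M_2'=\SL_5$, whose cone is generated by $\omega_2,\omega_4,\omega_5$. By (7), for $\lambda$ in this cone the invariants of $M_1'\times M_2'$ form a line, on which $S$ acts by a character proportional to $a_4-a_5$. So $C_S$ is excellent in all three cases.

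\smallskip
\emph{Case 3. $S=M_1\times M_2$ with $M_1=\Gm\cdot\Spin_7$.} By (7), $C(M_1)$ is given by $a_3=0$ and $|a_4-a_5|\le2a_1$. It has dimension $4$ and is generated by
$$\omega_1,\quad\omega_2,\quad\omega_4+\omega_5,\quad\omega_1+2\omega_4,\quad\omega_1+2\omega_5.$$
If $M_2$ is $\Spin_p\cdot\Spin_{10-p}$ with $0\le p\le4$, or $\GL_5$, or $\SL_5$, then one of the equations $a_4=a_5$, $a_1=0$ holds on $C(M_2)$. So $C_S$ is defined in $C(M_2)$ by $a_3=0$ and $a_4=a_5$, and is excellent.

Otherwise $M_2$ is $\Spin_5\cdot\Spin_5$, whose cone is the whole chamber, or $\Gm\cdot\Spin_7$. In both cases $C_S=C(M_1)$. Let $\hat S\supset S$ be obtained by enlarging each factor $\Gm\cdot\Spin_7$ to $\Gm\cdot\Spin_8$. Then $C_{\hat S}$ is generated by $\omega_1$ and $\omega_2$, so $\hat A=k[G]^{\hat S}$ is a domain of dimension $2$.

We form matrix coefficients from the fourth Cartan powers of the eigenvectors in (7). For $M_2$ we use the corresponding eigenvectors if it is exceptional, and fixed vectors if it is not. This gives functions $u_+,u_-,v_+,v_-$ of exact degrees $4\omega_1,4\omega_1,4\omega_4,4\omega_5$ such that
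$$v_+v_-,\qquad u_-v_+^2,\qquad u_+v_-^2$$
are $S$-invariant. Also $u_+u_-\in\hat A$, since the two eigenvectors in $V(\omega_1)$ are eigenvectors of $\Gm\cdot\Spin_8$ with opposite weights. By Lemma 6.2, $k[G]^S$ is finite over the algebra generated by $\hat A$ and the three displayed invariants. The subset $u_+=v_+=0$ of $G$ is nonempty and of codimension $2$, by Proposition 5.1. The three invariants vanish on it, and so does the nonzero element $u_+u_-$ of $\hat A$. Its image in $G\git S$ therefore has dimension at most one. So some fiber has codimension at most $3$, whereas $\dim G\git S=4$. \qed

\section{Proofs of the main results}

The following statement contains Theorem A.

\begin{stmt}{Theorem 8.1}
Let $(\theta,\tau)$ be irreducible. Let $\mu_1,\dots,\mu_l$ be nonzero characters of $T$ with disjoint supports which generate the cone $C$ of 3.3. Then $l=\dim Y\git H$, and for every Steinberg fiber $F$ of $Y$,
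$$\bar F-F=\cn=\{x\in X-Y\mid\Tr M_{\mu_1}(x)=\dots=\Tr M_{\mu_l}(x)=0\}.$$
Moreover $\bar F$ meets every $G$-orbit of $X$, in pure codimension $l$.
\end{stmt}

Proof. Let $f_i(y)$ be the trace of $\varphi(y)$ on $E_{\mu_i}$. By Lemma 4.5, $f_i\in A$ has exact degree $2\mu_i$, and $f_it^{2\mu_i}=\Tr M_{\mu_i}$. By Lemmas 3.4 and 6.2, $A$ is finite over $k[f_1,\dots,f_l]$. By Lemma 4.4, each $2\mu_i=\mu_i-\theta\mu_i$ involves every spherical root. Proposition 6.3 now gives the statements about $l$, and shows that $\bar F-F$ is the set on the right. This set contains $\cn$, since nilpotent operators have trace zero. Conversely, $\bar F-F\subset\cn$ by Lemma 4.4. \qed

\begin{stmt}{Theorem 8.2}
Let $X$, $H$ and $C$ be as in 7.1. Assume that $G$ is simple, or that $X$ is the wonderful compactification of a simple adjoint group. Then the fibers of $\pi$ all have the same dimension if and only if $C$ is excellent. They all have the same boundary if and only if, in addition, every nonzero $\lambda\in\Gamma$ involves every spherical root.
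\end{stmt}

Proof. If $C$ is excellent, all fibers have the same dimension by 7.1 and Proposition 6.3. For a group compactification the converse is Proposition 7.3. For simple $G$, apply that proposition to the image $S$ of $H\times K$ in $G_{\rm ad}\times G_{\rm ad}$. We have $C_S=C$, and up to finite morphisms the quotient map by $S$ is the composite $G\to Y\to Y\git H$. This proves the first statement.

As $Y$ is affine and $X-Y$ is a Cartier divisor, the boundary of a fiber $F$ has dimension $\dim F-1$, and is empty if $F$ is finite. So fibers with the same boundary have the same dimension. The second statement now follows from Proposition 6.3(iii). \qed

\medskip
Proof of Theorem B. A nonzero $\lambda\in\Gamma$ satisfies $\theta\lambda=-\lambda$. By Lemma 4.4 for the pair $(\theta,\theta)$, it involves every spherical root. So the equivalence follows from Theorem 8.2. For simple $G$, the cone $C$ is excellent unless $H^\circ$ is exceptional, and Cases 1 and 3 in the proof of Proposition 7.3 decide the exceptional subgroups. In Case 1 the symmetric subgroups $\mathrm S(\GL_p\times\GL_{2n+1-p})$ have only self-dual weights, so $q=0$. For $\SO_{2n+1}$ the cone $C_{S_0}$ is the whole chamber, and we may take $\varepsilon(\omega_i)=i$ for even $i$ and $\varepsilon(\omega_i)=i-2n-1$ for odd $i$. So $q=n$. In Case 3 the only symmetric subgroup that fails is $\Spin_5\cdot\Spin_5$. \qed

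\medskip
Proof of Theorem C. For the listed pairs, $C=C(K)$ is excellent, by 7.2(a) or by the Peter--Weyl decomposition. In the symmetric case the spherical roots of $X$ are positive multiples of those in 3.1, because the valuation cone does not change under finite covers. So every nonzero $\lambda\in\Gamma$ involves all of them, as in the previous proof. In the other two cases $r=1$, and the same is clear. By Proposition 6.3(iii), all fibers have the same boundary.

Conversely, assume that all fibers have the same boundary. We claim that there is no connected reductive subgroup $L$ with $K^\circ\subsetneq L\subsetneq G$. Suppose there is one. Choose a nonzero $\lambda\in\Gamma(L)$; after passing to a multiple, $\lambda\in\Gamma(K)$. Let $y_0$ be the base point of $G/K$. Evaluation at $y_0$ spans the line $(V(\lambda)^*)^{K^\circ}$, so it is fixed by $L$. Hence $ft^\lambda=f(y_0)t^\lambda$ on the closure $\overline{Ly_0}\subset X$, for every $f\in V(\lambda)$. As these sections have no base points, $t^\lambda$ has no zero on $\overline{Ly_0}$. So the nonconstant invariant $f_\lambda$ is regular at every point of $\overline{Ly_0}$.

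The group $L$ does not normalize $K^\circ$, since $N_G(K^\circ)/K^\circ$ is finite. Therefore $Ly_0$ contains a $K^\circ$-orbit of positive dimension. This orbit lies in a fiber $F$, and since $Y$ is affine its closure contains a point $x\in X-Y$. Then $x\in\bar F-F$, and $f_\lambda$ is regular at $x$. So $x$ is not in the closure of any fiber on which $f_\lambda$ takes a value different from $f_\lambda(x)$. This contradiction proves the claim.

If $G$ is simple, we conclude by 7.2(c). Otherwise write $G=G_1\times G_2$ with $G_1$ simple and $G_2\ne1$. Since $K$ contains no simple factor, the claim shows that $K^\circ$ projects onto both $G_1$ and $G_2$. Then $K^\circ\cap G_i$ is normal in $G_i$, hence finite. So both projections are isogenies, and $(G,K^\circ)$ is the symmetric pair of a simple group. \qed

\medskip
\noindent\emph{Remark.} 1. To recover the theorem of \cite{HT}, let $\sigma_1$ be a diagram automorphism of a simple adjoint group $G_1$. Take $G=G_1\times G_1$, $\theta(g,h)=(h,g)$ and $\tau(g,h)=(\sigma_1^{-1}(h),\sigma_1(g))$. Then $H$ acts on $Y=G_1$ by $\sigma_1$-conjugation, and $\varphi(y)=(y\sigma_1,y^{-1}\sigma_1^{-1})$. The first component of $\varphi$ identifies $X$ with $(\bar G_1)_{\sigma_1}$. By Theorem 8.1, a boundary point of a fiber lies in a piece of $(\bar G_1)_{\sigma_1}$ of full $\sigma_1$-support. Conversely, at a point of such a piece the first tensor factor of each $M_{\mu_i}$ is nilpotent, so all the traces in Theorem 8.1 vanish.

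2. Theorem A does not hold for the irreducible components of a fiber. For $G=\mathrm{PGL}_2$ and $\theta=\tau$ we have $X=\mathbb P^2$, and $\cn$ consists of two points of the conic $X-Y$. The closure of one fiber is the union of the tangent lines at these points.

3. Let $G=\mathrm{PGL}_n$ and let $\theta=\tau$ be the inverse transpose. A point of $X$ is a complete quadric, given by symmetric operators on $\bigwedge^ik^n$, $0<i<n$, each up to a scalar. Theorem A, together with \cite[Prop.~4.4]{HT}, says that the limits at infinity of the invertible symmetric matrices with any prescribed spectrum are exactly the complete quadrics all of whose operators are nilpotent.

4. When $C$ is not excellent, we do not describe the closures of the fibers. For arbitrary pairs of spherical subgroups of a non-simple group, Proposition 6.3 gives a sufficient condition for the boundaries to coincide, and we do not claim that it is necessary.

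\medskip
Finally we pass to other embeddings, as in \cite{T} for the group case.

\begin{stmt}{Corollary 8.3}
Let $(\theta,\tau)$ be irreducible and let $X'$ be any $G$-variety containing $Y$ as a dense open orbit. Let $X''$ be the closure of the diagonal copy of $Y$ in $X\times X'$, with projections $p$ and $p'$. Then the boundary in $X'$ of every Steinberg fiber of $Y$ is $p'(p^{-1}(\cn))$.
\end{stmt}

Proof. Let $F$ be a fiber and $\bar F$ its closure in $X$. As $X$ is smooth, every component of $p^{-1}(\bar F)$ has codimension at most $l$ in $X''$. As $Y$ is spherical, $X''$ has finitely many $G$-orbits. By Theorem 8.1 and equivariance, $p^{-1}(\bar F)$ has codimension $l$ in each of them. So every component meets $Y$, and $p^{-1}(\bar F)$ is the closure of $F$ in $X''$. The result follows, because $p'$ is proper and $p^{-1}(Y)=p'^{-1}(Y)=Y$. \qed

\end{document}
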